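# A short construction of the branching process of a nonlinear Neumann problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbu and Beznea represented the solution of a heat equation with a nonlinear Neumann condition by a measure-valued branching Hunt process. We give a short proof of their theorem. The $n$-th Picard iterate of the equation is the log-Laplace functional of generations $0,\dots,n$ of an explicit Poisson cluster, so one iteration yields both the solution and the transition function. The proof works in every dimension and needs no smallness condition on the nonlinearity.

## 1. The theorem

Let $O\subset\mathbb R^d$, $d\ge1$, be a bounded open set with $C^2$ boundary $\Gamma$, surface measure $\sigma$ and outer normal $\nu$. Put $E=\overline O$. Let $\alpha>0$ and $0\le g\in C(\Gamma)$. Let $b\ge0$, and let $\eta$ be a measure on $(0,\infty)$ with
$$K:=b+\int s\,\eta(ds)<\infty .$$
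Define
$$\phi(r)=br+\int(1-e^{-sr})\,\eta(ds)\quad(r\ge0),\qquad \phi(r)=0\quad(r<0).$$
This function is nonnegative and $K$-Lipschitz. It is $-\beta$ in the notation of [BB]. The problem is
$$\partial_tu=\tfrac12\Delta u-\alpha u\ \text{ in }O,\qquad \partial_\nu u=g+\phi(u)\ \text{ on }\Gamma,\qquad u_0=f.\tag{1}$$
Its operator is $\mathcal Au=\alpha u-\frac12\Delta u$, with $D(\mathcal A)=\{u\in H^2:\partial_\nu u=g+\phi(u)\}$.

Lebesgue and Sobolev spaces are taken over $O$. We write $\|\cdot\|$ for the $L^2$ norm, and $\langle\cdot,\cdot\rangle$ for the $L^2$ product and the duality of $(H^1)'$ with $H^1$. For $u,v\in H^1$ set
$$a(u,v)=\int_O\big(\tfrac12\nabla u\cdot\nabla v+\alpha uv\big)dx,\qquad B(u,v)=a(u,v)-\tfrac12\int_\Gamma(g+\phi(u))\,v\,d\sigma .$$
Green's formula reads
$$a(u,v)=\langle\alpha u-\tfrac12\Delta u,v\rangle+\tfrac12\int_\Gamma\partial_\nu u\,v\,d\sigma .\tag{2}$$
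As usual, it defines $\partial_\nu u\in H^{-1/2}(\Gamma)$ when $u\in H^1$ and $\Delta u\in L^2$. It also gives $B(f,v)=\langle\mathcal Af,v\rangle$ for $f\in D(\mathcal A)$.

Let $W_T=L^2(0,T;H^1)\cap H^1(0,T;(H^1)')$. A *solution* of (1) is a function $u$ that lies in every $W_T$ and satisfies $u_0=f$ and
$$\langle u_t',v\rangle+B(u_t,v)=0\qquad\text{for a.e. }t\text{ and all }v\in H^1 .$$

Let $M$ be the space of finite measures on $E$, with the weak topology. It is locally compact with a countable base, and the sets $\{\mu:\mu(E)\le r\}$ are compact. For Borel $f\ge0$ write $\mu(f)=\int f\,d\mu$ and $e_f(\mu)=e^{-\mu(f)}$. A kernel $Q$ on $M$ is *branching* if $Q(\mu+\mu',\cdot)=Q(\mu,\cdot)*Q(\mu',\cdot)$. The variational derivative $F'(\mu,y)$ is the right derivative of $s\mapsto F(\mu+s\delta_y)$ at $0$.

**Theorem** (cf. [BB, Theorem 4.2]). *For each $f\in L^2$, problem (1) has a unique solution $V_tf$. If $f\in C(E)$, it is continuous on $[0,\infty)\times E$.*

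*(i) There is a Hunt process $X$ on $M$, with lifetime $\zeta$, whose transition function $(Q_t)$ is a Feller semigroup of branching kernels satisfying*
$$Q_te_f=e_{V_tf},\qquad 0\le f\in C(E).\tag{3}$$
*In particular, $V_tf(x)=-\ln\mathbb E^{\delta_x}[e_f(X_t);\,t<\zeta]$ for all $t\ge0$ and $x\in E$.*

*(ii) Let $0\le f\in D(\mathcal A)$ and $F=e_f$. Let $\mu\in M$ have a density, also written $\mu$, with $\mu\in H^1$ and $\Delta\mu\in L^2$. Then $LF(\mu)=\lim_{t\downarrow0}t^{-1}(Q_tF(\mu)-F(\mu))$ exists, and*
$$\begin{aligned}LF(\mu)={}&\big\langle\tfrac12\Delta\mu-\alpha\mu,\,F'(\mu,\cdot)\big\rangle-\tfrac12\int_\Gamma\partial_\nu\mu\;F'(\mu,\cdot)\,d\sigma\\&+\tfrac12\int_\Gamma\mu(y)\Big(\int[F(\mu+s\delta_y)-F(\mu)]\,\eta(ds)+bF'(\mu,y)-g(y)F(\mu)\Big)\sigma(dy).\end{aligned}\tag{4}$$

In (ii), $f$ is taken equal to its trace on $\Gamma$.

Formula (4) corrects two slips in [BB, (4.2)], where the $\eta$- and $b$-terms lack the factor $\frac12$ and the $b$-term has the opposite sign. For a check, take $O=(-1,1)$, $\eta=0$, $b>0$ small, $g=2-b$, $f(x)=x^2$ and $\mu=1$. Then $LF(\mu)/F(\mu)=\langle\mathcal Af,\mu\rangle=2\alpha/3-2$. This agrees with (4), whereas the printed formula gives $2\alpha/3-2+3b$.

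## 2. Previous work and what is new

The theorem is due to Barbu and Beznea [BB], under the smallness condition $K\le\inf_v a(v,v)/\int_\Gamma v^2d\sigma$. Their proof also uses $d\le3$, through their Proposition 2.2. It has four stages.

1. Maximal monotone operators and Brézis's nonlinear $H^2$ regularity theorem give $V_t$ on $L^2$.
2. A weighted maximum principle and the Crandall–Liggett theorem give $V_t$ on $C(E)$.
3. A Picard iteration shows that $f\mapsto V_tf(x)$ is negative definite. The kernels $Q_t$ then come from a representation theorem for positive definite functions on the cone of nonnegative continuous functions [Fi].
4. The Feller property gives the process.

Another possible route is the general theory of superprocesses whose branching rate is an additive functional ([Dy], [Li, Chapter 2]), applied to boundary local time. That theory covers many more mechanisms. It obtains the transition function by approximation and limit theorems for random measures, and treats path regularity separately (see, for example, [DFL]). To apply it here one must still estimate the local time, add the killing $g$, identify the log-Laplace equation with (1), and prove (ii). Delmas and Vogt [DV] represent a related nonlinear Neumann problem by catalytic super-Brownian motion.

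**What is new** is a proof that replaces stages 1–3 by one contraction in the supremum norm, one energy inequality, and the explicit formula (12) for $Q_t$. It uses no nonlinear semigroup theory, nonlinear regularity theorem, negative definite functions or representation theorem. Nor does it use any weak-convergence argument or existence theorem for superprocesses. Both restrictions of [BB] disappear. Section 5 shows that (i) also holds, for strictly positive data, when $\phi(r)=r^m$, which [BB] mention only as a limit case.

Building a population generation by generation is a classical idea, due to Jiřina [Ji] and to Hawkes and Oakes [HO]; see [Ži] for a recent continuum version. Our iteration is the mild form of the one in [BB]. Step 4 below is the standard Feller argument of Watanabe [Wa]. It and the final use of Green's formula are as in [BB].

## 3. Standard facts used

We use four standard facts. None involves a nonlinear equation or a branching process.

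**(S1) Linear variational theory** [Sh, Chapter III]. We have $W_T\subset C([0,T];L^2)$. For $u,v\in W_T$, the function $\langle u_t,v_t\rangle$ is absolutely continuous, with derivative $\langle u_t',v_t\rangle+\langle v_t',u_t\rangle$. For $f\in L^2$ and $\ell\in L^2(0,T;(H^1)')$, exactly one $u\in W_T$ satisfies $u'+a(u,\cdot)=\ell$ and $u_0=f$. When $\ell=0$ we write $u_t=P_tf$. We also use the trace inequality
$$\int_\Gamma v^2d\sigma\le\varepsilon\,a(v,v)+C_\varepsilon\|v\|^2\qquad(v\in H^1,\ \varepsilon>0).$$

**(S2) The Neumann heat kernel** (see [Ni, Section 4]; for $d=1$ use the method of images). For $t>0$ we have $P_tf(x)=\int_Op_t(x,y)f(y)\,dy$. The kernel $p$ is nonnegative, symmetric in $x,y$, and continuous on $(0,\infty)\times E\times E$. Moreover $P_t1=e^{-\alpha t}$, and $P_tf\to f$ uniformly as $t\downarrow0$ for $f\in C(E)$.

**(S3) Campbell's formulas** [Ki, Section 3.2]. If $\Pi$ is a Poisson random measure with $\sigma$-finite intensity $\pi$ and $h\ge0$, then
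$$\mathbb E\,\Pi(h)=\pi(h),\qquad \mathbb Ee^{-\Pi(h)}=e^{-\pi(1-e^{-h})}.$$

**(S4) Feller semigroups** [BG, Theorem I.9.4]. On a locally compact space with a countable base, a sub-Markov transition function that acts as a strongly continuous semigroup on $C_0$ is the transition function of a Hunt process.

## 4. Proof of the theorem

Fix $T>0$ and let $Z=[0,T]\times E$. Extend $g$ to a nonnegative continuous function on $E$, and regard it as constant in time. Define two positive kernels, $P$ from $Z$ to $E$ and $G$ from $Z$ to $Z$, by
$$Pf(t,x)=P_tf(x),\qquad Gh(t,x)=\tfrac12\int_0^t\!\!\int_\Gamma p_s(x,y)\,h(t-s,y)\,\sigma(dy)\,ds .$$

### Step 1. The kernel $G$ is small in a weighted norm

Let $f,k\in C(E)$ and $h\in C(Z)$. Let $u$ solve the linear problem in (S1) with $\ell_t(v)=\langle k,v\rangle+\frac12\int_\Gamma h(t,\cdot)v\,d\sigma$. Duhamel's formula is
$$u_t=P_tf+\int_0^tP_sk\,ds+Gh(t,\cdot)\quad\text{a.e. in }O.\tag{5}$$
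To verify it, let $\psi\in C(E)$. By (S1), $\frac d{ds}\langle u_s,P_{t-s}\psi\rangle=\ell_s(P_{t-s}\psi)$. Integrate over $[0,t]$, then use Fubini's theorem and the symmetry of $p$.

Choose $\rho\in C^2(E)$ equal to $-\operatorname{dist}(\cdot,\Gamma)$ near $\Gamma$, so that $\partial_\nu\rho=1$. By (2), formula (5) applies to $u_t\equiv\rho$, with $k=\alpha\rho-\frac12\Delta\rho$ and $h=1$. Hence
$$\kappa(t):=\sup_{x\in E}G1(t,x)\le\|\rho-P_t\rho\|_\infty+t\|k\|_\infty\longrightarrow0\qquad(t\downarrow0).$$
Here (5) gives the bound for almost every $x$, and Fatou's lemma extends it to every $x\in E$.

Deleting the range $s<\delta$ from the integral defining $Gh$ leaves a continuous function, and changes $Gh$ by at most $\kappa(\delta)\|h\|_\infty$. So $G$ maps $C(Z)$ into itself.

For $\theta(t,x)=e^{ct}$ with $c>0$, the same splitting gives $G\theta\le(\kappa(\delta)+e^{-c\delta}\kappa(T))\,\theta$. Taking $\delta$ small and then $c$ large, we obtain
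$$K\,G\theta\le\tfrac12\theta.\tag{6}$$

### Step 2. The solution

For $f\in C(E)$ put
$$u^0=w:=Pf+Gg,\qquad u^{n+1}=w+G\phi(u^n).\tag{7}$$
By (6), the map $h\mapsto w+G\phi(h)$ is a contraction of $C(Z)$ for the norm $\|h/\theta\|_\infty$. So $u^n$ converges uniformly to a continuous $u$ with $u=Pf+G(g+\phi(u))$. By (5), $u$ solves (1) on $[0,T]$. Note that $u$ and all the $u^n$ are at least $Pf$.

By the trace inequality, $u\mapsto B(u,\cdot)$ is Lipschitz from $H^1$ to $(H^1)'$. For $u,\tilde u\in H^1$ and $z=u-\tilde u$, the same inequality gives
$$2\big(B(u,z)-B(\tilde u,z)\big)\ge2a(z,z)-K\int_\Gamma z^2d\sigma\ge a(z,z)-C\|z\|^2.\tag{8}$$
Thus the difference $z$ of two solutions satisfies $\frac d{dt}\|z_t\|^2+a(z_t,z_t)\le C\|z_t\|^2$. Gronwall's lemma gives
$$\|z_t\|^2+\int_0^ta(z_s,z_s)\,ds\le e^{Ct}\|z_0\|^2.\tag{9}$$

So solutions are unique and, as elements of $W_T$, Lipschitz in the datum $f\in L^2$. Since $C(E)$ is dense in $L^2$ and $T$ is arbitrary, $V_tf$ exists for all $f\in L^2$ and $t\ge0$. Uniqueness gives $V_{t+s}=V_tV_s$.

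This is the same $V_t$ as in [BB]. The orbits considered there that start in the dense set $D(\mathcal A)$ are solutions in our sense by (2), and both semigroups are continuous on $L^2$.

### Step 3. The transition function

For a finite measure $\lambda$ on $Z$, let $\Pi$ be a Poisson random measure on $Z\times(0,\infty)$ with intensity $\lambda\otimes\eta$. Set
$$R_\lambda=b\lambda+\int s\,\delta_z\,\Pi(dz,ds).$$
By (S3), for bounded Borel $h\ge0$,
$$\mathbb E\,R_\lambda(h)=K\lambda(h),\qquad\mathbb E\,e^{-R_\lambda(h)}=e^{-\lambda(\phi(h))}.\tag{10}$$
In particular, $R_\lambda$ is a finite random measure. Its law depends measurably on $\lambda$, because its Laplace functional does.

Fix $t\le T$ and $\mu\in M$. Define a Markov chain of finite measures on $Z$ by
$$N_0=\delta_t\otimes\mu,\qquad N_{n+1}\sim R_{N_nG}\ \text{ given }N_0,\dots,N_n,$$
where $N_nG$ is the measure $h\mapsto N_n(Gh)$. One may think of $N_{n+1}$ as the mass created on the boundary by generation $n$, indexed by remaining time and birthplace.

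By (10) and (6), $\mathbb EN_{n+1}(\theta)\le\frac12\mathbb EN_n(\theta)$. Hence $N=\sum_{n\ge0}N_n$ is almost surely finite.

Now let $0\le f\in C(E)$. By (10) and (7), for all $j,k\ge0$,
$$\mathbb E\big[e^{-N_j(w)-N_{j+1}(u^k)}\,\big|\,N_0,\dots,N_j\big]=e^{-N_j(w+G\phi(u^k))}=e^{-N_j(u^{k+1})}.$$
So integrating out the last generation performs one Picard step. Starting from $u^0=w$ and integrating out $N_n,\dots,N_1$ in turn, we get
$$\mathbb E\,e^{-(N_0+\dots+N_n)(w)}=e^{-N_0(u^n)}.$$
Letting $n\to\infty$ gives
$$\mathbb E\,e^{-N(Pf)-N(Gg)}=e^{-\mu(V_tf)}.\tag{11}$$

The random measure $N$ does not depend on $f$. Let $NP\in M$ be the measure $f\mapsto N(Pf)$, and define a subprobability $Q_t(\mu,\cdot)$ on $M$ by
$$\boxed{\,Q_tF(\mu)=\mathbb E\big[F(NP)\,e^{-N(Gg)}\big].\,}\tag{12}$$
Then (11) is exactly (3).

### Step 4. The process

Let $\mathcal D$ be the linear span of the $e_f$ with $f\in C(E)$ strictly positive. It is a subalgebra of $C_0(M)$ that separates points and vanishes nowhere. By the Stone–Weierstrass theorem it is dense.

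If $f>0$, then $V_tf\ge e^{-\alpha t}\min f>0$. So (3) shows that $Q_t$ preserves $\mathcal D$. Being a contraction for the supremum norm, it preserves $C_0(M)$, and in particular it is a Borel kernel. The identities $Q_0=I$ and $Q_tQ_s=Q_{t+s}$ hold on $\mathcal D$ by (3), and hence on $C_0(M)$.

If $f,h\ge\varepsilon>0$, then
$$|e_f(\mu)-e_h(\mu)|\le\|f-h\|_\infty\,\mu(E)\,e^{-\varepsilon\mu(E)}\le\|f-h\|_\infty/\varepsilon .$$
Since $V_tf\to f$ uniformly as $t\downarrow0$, the semigroup is strongly continuous on $\mathcal D$, and hence on $C_0(M)$. Now (S4) gives the Hunt process.

The measures $Q_t(\mu+\mu',\cdot)$ and $Q_t(\mu,\cdot)*Q_t(\mu',\cdot)$ both give $e_f$ the integral $e^{-\mu(V_tf)-\mu'(V_tf)}$. They agree on $\mathcal D$, so they are equal. This proves (i).

### Step 5. The generator

Let $\mu$ be as in (ii). We first note that
$$Q_te_f(\mu)=e^{-\langle V_tf,\mu\rangle}\tag{13}$$
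for every square-integrable Borel $f:E\to[0,\infty)$. (This is needed only when $d\ge4$, since otherwise $D(\mathcal A)\subset C(E)$.) By dominated convergence and (9), identity (13) passes to limits of sequences that converge both pointwise and in $L^2$. It holds for continuous $f$, hence for bounded Borel $f$, and hence in general by truncation.

Let $0\le f\in D(\mathcal A)$ and $z_t=V_tf-f$. Since $B(f,v)=\langle\mathcal Af,v\rangle$,
$$\langle z_t',v\rangle+\big[B(V_tf,v)-B(f,v)\big]=-\langle\mathcal Af,v\rangle.\tag{14}$$
Take $v=z_t$ and use (8). As $\|z_s\|\to0$ when $s\downarrow0$,
$$\int_0^ta(z_s,z_s)\,ds\le\int_0^t\big(C\|z_s\|^2+2\|\mathcal Af\|\,\|z_s\|\big)\,ds=o(t).$$
By the Cauchy–Schwarz inequality, $\int_0^t\|z_s\|_{H^1}ds=o(t)$.

Next take $v=\mu$ in (14) and integrate. The bracket is $O(\|z_t\|_{H^1})$, so $\langle z_t,\mu\rangle=-t\langle\mathcal Af,\mu\rangle+o(t)$. By (13), $LF(\mu)$ exists and
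$$LF(\mu)=F(\mu)\langle\mathcal Af,\mu\rangle=F(\mu)\,a(\mu,f)-\tfrac12\int_\Gamma\mu\,(g+\phi(f))\,F(\mu)\,d\sigma .$$
Finally, $F'(\mu,y)=-f(y)F(\mu)$ and
$$-\phi(f(y))F(\mu)=bF'(\mu,y)+\int[F(\mu+s\delta_y)-F(\mu)]\,\eta(ds).$$
Substituting these, and applying (2) to $a(\mu,f)$, gives (4). $\qquad\blacksquare$

## 5. The limit case $\phi(r)=r^m$

This section is not needed for the theorem.

**Corollary.** *Replace $K<\infty$ by $\int(1\wedge s)\,\eta(ds)<\infty$, which allows $\phi(r)=r^m$ with $0<m<1$. For each strictly positive $f\in C(E)$, problem (1) has exactly one solution $V_tf$ that is bounded below by a positive constant on each $[0,T]\times O$. This solution is continuous, and assertion (i) holds for these $f$.*

*Proof.* By concavity, $r\mapsto\phi(r\vee\varepsilon)$ is Lipschitz for each $\varepsilon>0$. Step 2 used only that the nonlinearity is nonnegative and Lipschitz, so it applies to these truncations. This gives uniqueness. If $\varepsilon\le e^{-\alpha T}\min f$, all the iterates (7) are at least $\varepsilon$, so the truncation has no effect on them. This gives existence and uniform convergence of the iterates.

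In Step 3, $R_\lambda$ is still almost surely finite, and the second formula in (10) still holds. The sum $N$ may now be infinite. Since $w\ge\varepsilon$, that event contributes nothing to (11). We therefore restrict the expectation in (12) to $\{N(Z)<\infty\}$ and obtain (3) for strictly positive $f$. Step 4 uses only such $f$. $\qquad\blacksquare$

## References

[BB] V. Barbu and L. Beznea, Measure-valued branching processes associated with Neumann nonlinear semiflows, *J. Math. Anal. Appl.* 441 (2016), 167–182. Numbering refers to the revised version, arXiv:1803.05639.

[BG] R. M. Blumenthal and R. K. Getoor, *Markov Processes and Potential Theory*, Academic Press, 1968.

[DFL] D. A. Dawson, K. Fleischmann and G. Leduc, Continuous dependence of a class of superprocesses on branching parameters and applications, *Ann. Probab.* 26 (1998), 562–601.

[DV] J.-F. Delmas and P. Vogt, Non-linear Neumann's condition for the heat equation: a probabilistic representation using catalytic super-Brownian motion, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005), 817–849.

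[Dy] E. B. Dynkin, Branching particle systems and superprocesses, *Ann. Probab.* 19 (1991), 1157–1194.

[Fi] P. J. Fitzsimmons, Construction and regularity of measure-valued Markov branching processes, *Israel J. Math.* 64 (1988), 337–361.

[HO] A. G. Hawkes and D. Oakes, A cluster process representation of a self-exciting process, *J. Appl. Probab.* 11 (1974), 493–503.

[Ji] M. Jiřina, Stochastic branching processes with continuous state space, *Czechoslovak Math. J.* 8 (1958), 292–313.

[Ki] J. F. C. Kingman, *Poisson Processes*, Oxford University Press, 1993.

[Li] Z. Li, *Measure-Valued Branching Markov Processes*, Springer, 2011.

[Ni] R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, *J. Differential Equations* 251 (2011), 860–880; arXiv:0906.5285.

[Sh] R. E. Showalter, *Monotone Operators in Banach Space and Nonlinear Partial Differential Equations*, American Mathematical Society, 1997.

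[Wa] S. Watanabe, A limit theorem of branching processes and continuous state branching processes, *J. Math. Kyoto Univ.* 8 (1968), 141–167.

[Ži] G. Žitković, A superprocess-based approach to rough CIR processes and Feller random measures, arXiv:2610.05675 (2026).
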